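\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\SG}{\mathbb{SG}}
\newcommand{\LO}{\mathbb{LO}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[From transport to non euclidean Poincar\'e inequalities]
{From transportation cost inequalities to Poincar\'e inequalities for non euclidean metrics on $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Poincar\'e inequality, transportation cost inequalities, concentration of measure, hypercontractivity}
\subjclass{60E15, 26D10}

\begin{abstract}
Gozlan derived dimension free concentration from Poincar\'e inequalities for non euclidean metrics on $\R^d$, and asked for a converse in the gaussian case. We prove a converse at every rate $e^{-t^r}$, $1\le r\le2$, after the addition of an independent product noise having that same rate. The constants are universal, and no convexity, smoothness or product structure is assumed. The noisy measure satisfies a whole family of weighted inequalities, which contains Talagrand's $L^1$--$L^2$ inequality. The noise cannot be omitted: without it, even the Lata{\l}a--Oleszkiewicz inequality gives a constant of order $(\log d)^{2-2/r}$ and no better.
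\end{abstract}
\maketitle

\section{Introduction}

\subsection{Non euclidean metrics and concentration of measure}
Fix $r\in[1,2]$. Let $\omega_r$ be the odd function equal to $\max(t,t^r)$ for $t\ge0$. Following Gozlan \cite{G07,G10}, we say that an absolutely continuous probability measure $\mu$ on $\R^d$ satisfies $\SG(\omega_r,C)$ if
\begin{equation}\label{SG}
\Var_\mu(f)\le C\sum_{i=1}^d\int\frac{(\partial_if(x))^2}{\omega_r'(x_i)^2}\,d\mu(x)
\end{equation}
for all locally Lipschitz $f$. This is the Poincar\'e inequality for the distance $\big(\sum_i|\omega_r(x_i)-\omega_r(y_i)|^2\big)^{1/2}$. The model case is the product $\nu_r^d$, where $\nu_r$ has density proportional to $e^{-|t|^r}$ on $\R$.

The purpose of (\ref{SG}) is concentration of measure. Put
\[
c(x)=\sum_{i}\min\big(x_i^2,|x_i|^r\big),
\]
and say that $\mu$ satisfies the transportation cost inequality $\T_r(a)$ if, for every probability measure $\nu$,
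\begin{equation}\label{T}
\inf_\pi\int c\big(a(x-y)\big)\,d\pi(x,y)\le \operatorname{H}(\nu\mid\mu).
\end{equation}
Here $\pi$ ranges over the couplings of $\nu$ and $\mu$, and $\operatorname{H}$ is the relative entropy. For $r=2$ this is Talagrand's inequality \cite{Tal96}. It is shown in \cite{G07} that $\SG(\omega_r,C)$ implies $\T_r(a)$, with $a$ depending only on $C$ and $d$. In turn, (\ref{T}) is equivalent to the concentration of the products $\mu^n$ under the enlargements $\sqrt hB_2+h^{1/r}B_r$, uniformly in $n$ \cite{G09}.

It is natural to ask whether all such concentration comes from (\ref{SG}). The question is raised in \cite{G07} for $r=2$. Taken literally it has a negative answer, already on the line \cite{G12}.

\subsection{Adding noise reverses the implication}
Our main result is that the answer becomes positive after convolution with the model measure.

\begin{thm}\label{main}
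There are universal constants $\eps_0>0$ and $K$ with the following property. Let $r\in[1,2]$, and let $X$ be a centered random vector in $\R^d$ whose law satisfies $\T_r(a)$. Let $Z$ be independent of $X$, with law $\nu_r^d$. Then for $0<\eps\le\eps_0a$ the law of $\eps X+Z$ satisfies $\SG(\omega_r,K)$.
\end{thm}

Up to a dilation, $\eps X+Z$ is $X+Z/\eps$. For $\eps=\eps_0a$, the noise $Z/\eps$ satisfies the same transportation cost inequality as $X$, up to a universal factor in $a$. The law of $X$ is otherwise arbitrary, and may be singular.

\subsection{Presentation of the results}

\subsubsection{Notations}
We write $\beta=2-2/r\in[0,1]$, so that almost everywhere
\begin{equation}\label{omega}
\max(1,|t|^r)^\beta\le\omega_r'(t)^2\le4\max(1,|t|^r)^\beta .
\end{equation}
The letters $K$ and $\kappa$ denote positive constants which may change from line to line. They never depend on $r$ or $d$, and they are universal unless an argument is shown, as in $K(C)$. The euclidean norm is $|\cdot|$.

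In all our Poincar\'e inequalities the derivatives are divided by weights which are at least $1$. By truncation and cut-off, it is therefore enough to prove them for bounded Lipschitz functions.

An absolutely continuous probability measure $\rho$ satisfies the Lata{\l}a--Oleszkiewicz inequality $\LO(r,C)$ if
\begin{equation}\label{LO}
\|f\|_{L^2(\rho)}^2-\|f\|_{L^p(\rho)}^2\le C(2-p)^\beta\int|\nabla f|^2\,d\rho
\end{equation}
for all $p\in(1,2)$ and all locally Lipschitz $f\in L^2(\rho)$. We always take $C\ge1$. We use three facts from \cite{LO}.
\begin{itemize}
\item $\LO(r,C)$ implies the usual Poincar\'e inequality with constant $C$.
\item The measures $\nu_r^d$ satisfy $\LO(r,K)$.
\item Under $\LO(r,C)$, every $1$-Lipschitz $f$ satisfies $\rho(f\ge\int f\,d\rho+t\sqrt C)\le e^{-\kappa t^r}$ for $t\ge1$.
\end{itemize}
By the last one, a centered measure $\rho$ satisfying $\LO(r,C)$ has
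\begin{equation}\label{tails}
\int e^{\kappa(C)|x_i|^r}\,d\rho\le2,\qquad 1\le i\le d.
\end{equation}

\subsubsection{Arbitrary weights}
Theorem \ref{main} is a special case of the next result, proved in Sections \ref{sec:hyper} and \ref{sec:transfer}. Each partial derivative receives its own weight. This weight may depend on all the coordinates and need only be measurable.

\begin{thm}\label{weights}
Let $X$, $Z$ and $\eps$ be as in Theorem \ref{main}, with $X$ not necessarily centered, and let $m$ be the law of $\eps X+Z$. Let $\varphi_1,\dots,\varphi_d\ge0$ be measurable functions with $\int e^{\varphi_i}\,dm\le2$. Then for all locally Lipschitz $f$,
\begin{equation}\label{W}
\Var_m(f)\le K\sum_{i=1}^d\int\frac{(\partial_if)^2}{(1+\varphi_i)^\beta}\,dm .
\end{equation}
\end{thm}

The weights may be chosen after $f$. This gives an inequality of the type introduced by Talagrand on the discrete cube \cite{Tal94}.

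\begin{cor}\label{L1L2}
In the setting of Theorem \ref{weights}, every Lipschitz $f$ satisfies
\[
\Var_m(f)\le K\sum_{i=1}^d\frac{\|\partial_if\|_{L^2(m)}^2}{\big(1+\log(\|\partial_if\|_{L^2(m)}/\|\partial_if\|_{L^1(m)})\big)^\beta},
\]
where the terms with $\partial_if=0$ are omitted.
\end{cor}

\subsubsection{Sufficient conditions without noise}
For the noise itself we need the following proposition, proved in Section \ref{sec:lc}. The argument works for every log-concave measure.

\begin{prop}\label{lc}
Let $\rho$ have a log-concave density and satisfy $\LO(r,C)$. Let $\psi_1,\dots,\psi_d$ be measurable functions with $\int e^{\psi_i}\,d\rho\le1$. Then for all locally Lipschitz $f$,
\[
\Var_\rho(f)\le KC\sum_{i=1}^d\int\frac{(\partial_if)^2}{(1+\psi_i^+)^\beta}\,d\rho .
\]
If $\rho$ is also centered, it satisfies $\SG(\omega_r,K(C))$.
\end{prop}

For log-concave measures, $\T_2$ implies the logarithmic Sobolev inequality \cite{OV}, and hence $\LO(2,C)$ \cite{LO}. So in this class the question of \cite{G07} has a positive answer, with no noise and no dependence on $d$.

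\subsubsection{Comparison with Lata{\l}a--Oleszkiewicz inequalities}
Gozlan proved in \cite{G07} that $\LO(r,C)$ implies $\SG(\omega_r,\tilde C)$ for every measure, with a constant depending on $d$. In Section \ref{sec:LO} we determine the order of this dependence.

\begin{thm}\label{sharp}
Let $r\in[1,2]$.
\begin{itemize}
\item[(i)] Every centered measure on $\R^d$ which satisfies $\LO(r,C)$ also satisfies $\SG\big(\omega_r,K(C)(\log 3d)^\beta\big)$.
\item[(ii)] For every $d\ge K$ there is a centered measure on $\R^d$ with a positive density which satisfies $\LO(r,K)$ and $\T_r(\kappa)$, but not $\SG\big(\omega_r,\kappa(\log 3d)^\beta\big)$.
\end{itemize}
\end{thm}

Thus, for $r>1$, neither the noise in Theorem \ref{main} nor the convexity in Proposition \ref{lc} can be dropped.

\subsubsection{Earlier work and limits of the results}
Poincar\'e and logarithmic Sobolev inequalities for gaussian convolutions were studied in \cite{Z,WW,BGMZ,CCN}. The dimension free logarithmic Sobolev bound of \cite{CCN} concerns compactly supported measures, and depends on the radius of the support. By Theorem \ref{sharp}(ii), such inequalities do not by themselves give a dimension free constant in (\ref{SG}). Continuous versions of the $L^1$--$L^2$ inequality were obtained by Cordero-Erausquin and Ledoux \cite{CEL}, under a commutation assumption between a semigroup and each partial derivative. No such assumption is made here.

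The tools we combine are classical. Proposition \ref{lc} rests on the $H^{-1}$ inequality of Barthe and Klartag \cite{BK}. Section \ref{sec:hyper} uses a Harnack inequality in the manner of Wang \cite{W} (see also \cite{BGL}), together with the duality of Bobkov and G\"otze \cite{BG}. The new step is in Section \ref{sec:transfer}. There we apply the inequality for the noise conditionally on $X$, with weights built from the function $f$ itself.

Our results fall short of a characterization of (\ref{T}), since we do not recover (\ref{T}) for $X$ from a property of $\eps X+Z$. They also leave open the range $r>2$.

\section{Weighted Poincar\'e inequalities for log-concave measures}\label{sec:lc}

We begin with a consequence of (\ref{LO}) which needs no convexity.

\begin{lem}\label{hardy}
Let $\rho$ satisfy $\LO(r,C)$, and let $\int e^\psi\,d\rho\le1$. Then every locally Lipschitz $v\in L^2(\rho)$ satisfies
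\[
\int(1+\psi^+)^\beta v^2\,d\rho\le KC\int|\nabla v|^2\,d\rho+K\int v^2\,d\rho .
\]
In particular, if $\int v\,d\rho=0$, the left hand side is at most $KC\int|\nabla v|^2\,d\rho$.
\end{lem}

\begin{proof}
Suppose first that $\rho(u\ne0)\le e^{-k}$ for some $k\ge2$, and take $p=2-1/k$. H\"older's inequality gives
\[
\|u\|_p^2\le\rho(u\ne0)^{(2-p)/p}\|u\|_2^2\le e^{-1/2}\|u\|_2^2 .
\]
So (\ref{LO}) yields
\begin{equation}\label{small}
k^\beta\int u^2\,d\rho\le3C\int|\nabla u|^2\,d\rho .
\end{equation}

Now assume $\int v^2\,d\rho=1$, and put $u_k=\min\big((|v|-2^k)^+,2^k\big)$ for $k\ge2$. Then $\rho(u_k\ne0)\le4^{-k}$, and $\sum_k|\nabla u_k|^2\le|\nabla v|^2$ almost everywhere. On $\{2^{k+1}\le|v|<2^{k+2}\}$ we have $v^2(\log v^2)^\beta\le48k^\beta u_k^2$. On $\{|v|<8\}$ we have $\log^+v^2\le5$. Summing (\ref{small}) over $k$, we get
\begin{equation}\label{orlicz}
\int v^2(\log^+v^2)^\beta\,d\rho\le5+144\,C\int|\nabla v|^2\,d\rho .
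\end{equation}

Where $v^2\ge e^{\psi/2}$, we have $\psi^+\le2\log^+v^2$. Elsewhere $\psi^+v^2\le\psi^+e^{\psi/2}\le e^\psi$. In both cases
\[
(1+\psi^+)^\beta v^2\le v^2+2v^2(\log^+v^2)^\beta+e^\psi .
\]
Integrating gives the first claim. The second follows from the Poincar\'e inequality.
\end{proof}

The inequality of Barthe and Klartag \cite[Proposition 10]{BK} reads as follows. Let $\rho$ be log-concave. Let $g$ be locally Lipschitz, with $g,\partial_ig\in L^2(\rho)$ and $\int\partial_ig\,d\rho=0$ for all $i$. Then
\begin{equation}\label{BK}
\Var_\rho(g)\le\sum_{i=1}^d\|\partial_ig\|_{H^{-1}(\rho)}^2 .
\end{equation}
Here $\|u\|_{H^{-1}(\rho)}$ is the supremum of $\int uv\,d\rho$ over the locally Lipschitz $v\in L^2(\rho)$ with $\int|\nabla v|^2\,d\rho\le1$.

\begin{proof}[Proof of Proposition \ref{lc}]
Let $f$ be bounded and Lipschitz, and put
\[
w_i=(1+\psi_i^+)^\beta,\qquad E_i=\int\frac{(\partial_if)^2}{w_i}\,d\rho,\qquad b_i=\int\partial_if\,d\rho .
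\]
Since $\int w_i\,d\rho\le2$, the Cauchy--Schwarz inequality gives $b_i^2\le2E_i$. Let $\int|\nabla v|^2\,d\rho\le1$ and $v_0=v-\int v\,d\rho$. By Lemma \ref{hardy},
\[
\Big(\int(\partial_if-b_i)v\,d\rho\Big)^2=\Big(\int\partial_if\;v_0\,d\rho\Big)^2\le E_i\int w_iv_0^2\,d\rho\le KCE_i .
\]
Apply (\ref{BK}) to $g=f-\langle b,\cdot\rangle$, and the Poincar\'e inequality to $\langle b,\cdot\rangle$. We obtain
\[
\Var_\rho(f)\le2\Var_\rho(g)+2C|b|^2\le KC\sum_iE_i .
\]
For the last assertion take $\psi_i=\kappa(C)|x_i|^r-\log2$, and use (\ref{tails}) and (\ref{omega}).
\end{proof}

\section{Transportation cost inequalities and hypercontractivity}\label{sec:hyper}

Replacing $X$ by $aX$, we assume in this section and the next that the law $\mu$ of $X$ satisfies $\T_r(1)$. We write $\rho=\nu_r^d$, both for the measure and for its density, and
\[
Y=\eps X+Z,\qquad Pg(x)=\int g(\eps x+z)\,d\rho(z).
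\]
Thus $Y$ has law $m$, and $Pg(X)=\E[g(Y)\mid X]$. We use (\ref{T}) in its dual form \cite{BG}: for all bounded continuous $F$,
\begin{equation}\label{dual}
\int e^{QF}\,d\mu\le e^{\int F\,d\mu},\qquad\text{where}\quad QF(x)=\inf_{x'}\{F(x')+c(x-x')\}.
\end{equation}

\subsection{Translations of the noise}

\begin{lem}\label{shift}
There is a universal constant $A\ge1$ such that for all $h\in\R^d$,
\[
\int\Big(\frac{\rho(z-h)}{\rho(z)}\Big)^5d\rho(z)\le e^{Ac(h)} .
\]
\end{lem}

\begin{proof}
Both sides factorize, so let $d=1$. Put $W(z)=|z|^r$ and $D=W(z+h)-W(z)$. After a translation, the integral is $\int e^{4D}\,d\rho$. By the mean value theorem,
\[
|D|\le2|h|\big(|z|^{r-1}+|h|^{r-1}\big).
\]
Treating the cases $|z|\ge16|h|$ and $|z|<16|h|$ separately, we deduce that
\[
4|D|\le\tfrac12|z|^r+136|h|^r .
\]
Hence $\int e^{4D}\,d\rho\le2e^{136|h|^r}$, which settles the case $|h|\ge1$.

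For $|h|\le1$ we use $e^{4D}\le1+4D+8D^2e^{4|D|}$. The two bounds on $D$ give $\int D^2e^{4|D|}\,d\rho\le Kh^2$. The function $J(h)=\int D\,d\rho$ is even and vanishes at $0$, and
\[
J'(h)=\int W'(z)\rho(z-h)\,dz .
\]
Since $\rho'=-W'\rho$ and $|W'(z)|\le2(1+|z|)$, the function $J'$ is $K$-Lipschitz on $[-1,1]$. So $J(h)\le Kh^2$, and $\int e^{4D}\,d\rho\le1+Kh^2$.
\end{proof}

From now on $\eps\le\eps_0:=1/A$. Since $c(\eps x)\le\eps c(x)$ for $\eps\le1$, we have $Ac(\eps x)\le c(x)$ for all $x$.

\subsection{Hypercontractivity of the operator $P$}

\begin{prop}\label{hyper}
For all measurable $g,h\ge0$,
\begin{equation}\label{HC}
\E[h(X)g(Y)]\le\|h\|_{L^{5/4}(\mu)}\|g\|_{L^{5/4}(m)} .
\end{equation}
Moreover, every bounded measurable $f$ satisfies
\begin{equation}\label{corr}
\Var_\mu(Pf)\le\tfrac1{16}\Var_m(f).
\end{equation}
\end{prop}

\begin{proof}
Suppose first that $g$ lies between two positive constants. For $x,x'\in\R^d$,
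\[
Pg(x)=\int g(\eps x'+z)\,\frac{\rho\big(z-\eps(x-x')\big)}{\rho(z)}\,d\rho(z).
\]
H\"older's inequality and Lemma \ref{shift} give
\[
\big(Pg(x)\big)^5\le\big(P(g^{5/4})(x')\big)^4\,e^{c(x-x')} .
\]
The function $F=4\log P(g^{5/4})$ is bounded and continuous. Taking the infimum over $x'$, we see that $(Pg)^5\le e^{QF}$. By (\ref{dual}) and Jensen's inequality,
\[
\int(Pg)^5\,d\mu\le\exp\Big(4\int\log P(g^{5/4})\,d\mu\Big)\le\Big(\int g^{5/4}\,dm\Big)^4 .
\]
In other words,
\begin{equation}\label{norm}
\|Pg\|_{L^5(\mu)}\le\|g\|_{L^{5/4}(m)} .
\end{equation}
This extends by approximation to all $g\ge0$, and (\ref{HC}) follows from H\"older's inequality.

For (\ref{corr}), we may assume $\int f\,dm=0$, so that $\int Pf\,d\mu=0$. Take $g=1+tf$ in (\ref{norm}) and let $t\to0$. The left hand side is $1+2t^2\Var_\mu(Pf)+o(t^2)$, and the right hand side is $1+\frac18t^2\Var_m(f)+o(t^2)$.
\end{proof}

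\section{From the noise to the convolution}\label{sec:transfer}

\subsection{Arbitrary weights}
We shall apply Proposition \ref{lc} to $Z$, conditionally on $X$. The difficulty is that a set which is rare for $m$ may be typical for $\eps x+Z$ for some values of $x$. The derivative $\partial_if$ could be concentrated exactly there. We deal with this by including $(\partial_if)^2$ in the weight.

\begin{proof}[Proof of Theorem \ref{weights}]
Let $f$ be bounded and Lipschitz. We have
\[
\Var_m(f)=\Var_\mu(Pf)+\int\Var_\rho\big(f(\eps x+\cdot)\big)\,d\mu(x).
\]
Hence (\ref{corr}) gives
\begin{equation}\label{cond}
\Var_m(f)\le\tfrac{16}{15}\int\Var_\rho\big(f(\eps x+\cdot)\big)\,d\mu(x).
\end{equation}
Define
\[
E_i=\int\frac{(\partial_if)^2}{(1+\varphi_i)^\beta}\,dm,\qquad G_i=e^{\varphi_i}+\frac{(\partial_if)^2}{E_i(1+\varphi_i)^\beta}.
\]
If $E_i=0$, then $\partial_if=0$ almost everywhere, and we take $G_i=e^{\varphi_i}$. In all cases $G_i\ge1$ and
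\[
\int PG_i\,d\mu=\int G_i\,dm\le3 .
\]
So for $\mu$-almost every $x$ the functions
\[
\psi_{i,x}(z)=\log\frac{G_i(\eps x+z)}{PG_i(x)}
\]
are well defined and satisfy $\int e^{\psi_{i,x}}\,d\rho=1$. The measure $\rho$ is log-concave and satisfies $\LO(r,K)$. Proposition \ref{lc} and (\ref{cond}) therefore give
\begin{equation}\label{sum}
\Var_m(f)\le K\sum_{i=1}^d\E\,\frac{(\partial_if(Y))^2}{\big(1+\psi_{i,X}^+(Z)\big)^\beta}.
\end{equation}
We split the $i$-th expectation according to the event
\[
B_i=\big\{PG_i(X)>G_i(Y)^{1/2}\big\}.
\]

Outside $B_i$ we have $\psi_{i,X}(Z)\ge\frac12\log G_i(Y)\ge\frac12\varphi_i(Y)$. This part of the expectation is at most $2E_i$.

On $B_i$ we drop the denominator. Since $\varphi_i\le\log G_i$, the definition of $G_i$ gives
\[
(\partial_if)^2\le E_iG_i(1+\log G_i)\le5E_iG_i^{6/5}.
\]
Also $\one_{B_i}\le PG_i(X)^{4/5}\,G_i(Y)^{-2/5}$. By (\ref{HC}),
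\begin{align*}
\E\big[(\partial_if(Y))^2\one_{B_i}\big]
&\le5E_i\,\E\big[PG_i(X)^{4/5}\,G_i(Y)^{4/5}\big]\\
&\le5E_i\Big(\int PG_i\,d\mu\Big)^{4/5}\Big(\int G_i\,dm\Big)^{4/5}\le30E_i .
\end{align*}
So the $i$-th expectation in (\ref{sum}) is at most $32E_i$, which proves (\ref{W}).
\end{proof}

\subsection{Choices of the weights}

\begin{proof}[Proof of Theorem \ref{main}]
The cost $c(x)$ equals $|x|^2$ near the origin. By the usual linearization, $\T_r(1)$ implies the Poincar\'e inequality with constant $1/2$ (see \cite{G07}). Since $X$ is centered, $\E X_i^2\le1/2$.

Apply (\ref{dual}) to $F(x)=\min(x_i^2,M)$. For any $x'$, either $|x_i'|\ge|x_i|/2$ or $|x_i-x_i'|\ge|x_i|/2$. Hence
\[
QF(x)\ge\min\big(\tfrac14|x_i|^r-1,\,M\big).
\]
Letting $M\to\infty$ gives $\E e^{|X_i|^r/4}\le e^{3/2}$.

Since $|Y_i|^r\le2|X_i|^r+2|Z_i|^r$, we get $\E e^{|Y_i|^r/8}\le K$. By Jensen's inequality, $\E e^{\kappa|Y_i|^r}\le2$ for a universal $\kappa$. It remains to take $\varphi_i(y)=\kappa|y_i|^r$ in Theorem \ref{weights} and to use (\ref{omega}).
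\end{proof}

\begin{proof}[Proof of Corollary \ref{L1L2}]
All norms are taken with respect to $m$. Fix $i$, and let $u=\partial_if$ and $R=\|u\|_2/\|u\|_1\ge1$. Take $\varphi_i=\log(1+|u|/\|u\|_1)$, so that $\int e^{\varphi_i}\,dm=2$. Splitting the integral at the level $|u|=R\|u\|_1$, we find
\[
\int\frac{u^2}{(1+\varphi_i)^\beta}\,dm\le\frac{\|u\|_2^2}{R}+\frac{\|u\|_2^2}{(1+\log R)^\beta}\le\frac{2\|u\|_2^2}{(1+\log R)^\beta}.\qedhere
\]
\end{proof}

\section{Comparison with Lata{\l}a--Oleszkiewicz inequalities}\label{sec:LO}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem \ref{sharp}(i)]
Let $\mu$ be centered and satisfy $\LO(r,C)$. Put $\ell=\log3d\ge1$ and $|x|_\infty=\max_i|x_i|$. By (\ref{tails}), the function $\psi=\kappa(C)|x|_\infty^r-\ell$ satisfies $\int e^\psi\,d\mu\le1$. Let
\[
\sigma(x)=\big(2\sqrt C+|x|_\infty\big)^{r-1}.
\]
Then, almost everywhere,
\[
\tfrac14\omega_r'(x_i)^2\le\sigma^2\le K(C)\,\ell^\beta(1+\psi^+)^\beta,\qquad|\nabla\log\sigma|^2\le\frac1{4C}.
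\]
Let $f$ be bounded and Lipschitz. Choose $b\in\R$ so that $v=(f-b)/\sigma$ has mean zero. By Lemma \ref{hardy},
\[
\Var_\mu(f)\le\int\sigma^2v^2\,d\mu\le K(C)\,\ell^\beta\int|\nabla v|^2\,d\mu .
\]
On the other hand,
\[
\int|\nabla v|^2\,d\mu\le2\int\frac{|\nabla f|^2}{\sigma^2}\,d\mu+\frac1{2C}\int v^2\,d\mu .
\]
By the Poincar\'e inequality, the last term is at most $\frac12\int|\nabla v|^2\,d\mu$. Therefore
\[
\int|\nabla v|^2\,d\mu\le4\int\frac{|\nabla f|^2}{\sigma^2}\,d\mu\le16\sum_{i=1}^d\int\frac{(\partial_if)^2}{\omega_r'(x_i)^2}\,d\mu .\qedhere
\]
\end{proof}

\subsection{The example}
The idea is to store one real random variable in the largest coordinates of a vector, where the derivatives in (\ref{SG}) count least.

\begin{proof}[Proof of Theorem \ref{sharp}(ii)]
We take $d=2N$ with $N$ large. For odd $d$, one adds an independent coordinate with law $\nu_r$.

Define $\lambda$ by $\nu_r([\lambda+1,\infty))=1/N$. For $t\ge0$ we have $\nu_r([t,\infty))\ge\kappa e^{-(t+1)^r}$. Hence, for $N\ge K$,
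\[
\lambda-1\ge\tfrac12(\log N)^{1/r}>1 .
\]
For $z\in\R^N$, let $u(z)$ be the euclidean projection of the vector $\big((z_i-\lambda)^+\big)_{i\le N}$ onto the unit ball. The map $u$ is $1$-Lipschitz and $|u|\le1$. Moreover $|u(z)|=1$ as soon as $\max_iz_i\ge\lambda+1$.

Let $\tau(t)=\max(-1,\min(t,1))$. For $\delta\in[0,1]$, let $\mu_\delta$ be the image of $\nu_r^{2N+1}$ under the map
\[
\Phi(z,z',t)=\big(z,\ z+\tau(t)u(z)+\delta z'\big)\in\R^N\times\R^N .
\]
The measure $\mu_\delta$ is centered, and it has a positive density if $\delta>0$.

\emph{The two inequalities hold.} The map $\Phi$ is $3$-Lipschitz, so $\mu_\delta$ satisfies $\LO(r,K)$.

By Proposition \ref{lc}, $\nu_r$ satisfies $\SG(\omega_r,K)$. It thus satisfies $\T_r(\kappa)$ by \cite{G07}, and so does $\nu_r^{2N+1}$ by tensorization. When $(z,z',t)$ changes by $\Delta$, the vector $\tau(t)u(z)$ changes by some $\Delta'$ with
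\[
c(\Delta')\le|\Delta'|^2\le4\min(1,|\Delta|^2)\le4c(\Delta).
\]
Since $c(x+y)\le4c(x)+4c(y)$, the map $\Phi$ multiplies the cost $c$ by at most $K$. Any $\nu\ll\mu_\delta$ is the image under $\Phi$ of the measure with density $(d\nu/d\mu_\delta)\circ\Phi$ with respect to $\nu_r^{2N+1}$, and the two relative entropies are equal. Pushing couplings forward by $\Phi$, we see that $\mu_\delta$ satisfies $\T_r(\kappa)$ for a smaller universal $\kappa$.

\emph{The constant in (\ref{SG}) is large.} Consider the locally Lipschitz function
\[
f(x,y)=\langle y-x,u(x)\rangle .
\]
Under $\mu_0$ it equals $\tau(t)|u(z)|^2$. This variable is centered, and $|u(z)|=1$ with probability at least $1-1/e$. So $\Var_{\mu_0}(f)\ge\kappa$.

For almost every $x$, the map $u$ is differentiable at $x$. Then $f$ is differentiable at $(x,y)$ for every $y$, and
\[
|\nabla_yf|\le1,\qquad|\nabla_xf|\le1+|y-x| .
\]
Both $\partial f/\partial x_i$ and $\partial f/\partial y_i$ vanish when $x_i<\lambda$. On the support of $\mu_0$ we have $|y-x|\le1$. There $|\nabla f|^2\le5$, and every coordinate in which $f$ has a non zero derivative is at least $\lambda-1$. Consequently
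\[
\sum_{i=1}^N\int\left(\frac{(\partial f/\partial x_i)^2}{\omega_r'(x_i)^2}+\frac{(\partial f/\partial y_i)^2}{\omega_r'(y_i)^2}\right)d\mu_0\le\frac5{(\lambda-1)^{2r-2}}\le\frac K{(\log 3d)^\beta}.
\]
Finally, $\nabla f$ is continuous in $y$, and $\omega_r'$ is continuous on $(1,\infty)$. By dominated convergence, the variance of $f$ and this weighted energy under $\mu_\delta$ tend to their values under $\mu_0$ as $\delta\to0$. For small $\delta>0$, the measure $\mu_\delta$ has all the required properties.
\end{proof}

\end{document}
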